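\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cg}{C_{\mathrm g}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the golden-ratio bound for the spacings of multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does the golden ratio govern the most even spread of the multiples of a residue? Let $\Phi(p,r)$ be the sum of $\binom g2$ over the lengths $g$ of the arcs into which $0,r,\dots,(h-1)r$ cut $\Z/p\Z$, summed again over $1\le h\le p$. Chaudhary and Khandelwal proved that $\Phi(p,r)\ge\Cg p^2\log(p/2)+p^2/8+p/4$ for every $p\ge2$ and every unit $r$, where $\Cg=\tau^2/(10\log\tau)$ and $\tau$ is the golden ratio, and that the Fibonacci numbers show $\Cg$ to be optimal. We give a short, self-contained proof of their theorem, including the lower-order terms. It completes a square and uses the convexity of one function of one variable. It has no case distinction, and its only numerical input is $\tau^2<e$.
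\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Fix an integer $p\ge2$ and a unit $r$ modulo $p$, and cut the circle $\Z/p\Z$ at $0$, then at $r$, then at $2r$, and so on. At \emph{stage} $h$, when $h$ cuts have been made, there are $h$ arcs, of lengths $g_{h,1},\dots,g_{h,h}$. How nearly equal can these lengths be kept from the first cut to the last? Chaudhary and Khandelwal \cite{Undershoot,CK} measure this by
\[
\Phi(p,r)=\sum_{h=1}^{p}\sum_{i=1}^{h}\binom{g_{h,i}}2,\qquad m(p)=\min_{r\in(\Z/p\Z)^\times}\Phi(p,r).
\]
Modulo $8$, for instance, $r\equiv\pm1$ gives $84$, while the Fibonacci choice $r\equiv\pm5$ gives $59$. Write $F_n$ for the Fibonacci numbers, $\tau=(1+\sqrt5)/2$, and $\Cg=\tau^2/(10\log\tau)=0.544\ldots$. We give a new proof of the main theorem of \cite{CK} (Theorems~1 and~6.5 there).

\begin{maintheorem}[Theorem~\ref{thm:golden}]\label{thm:main}
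Every unit $r$ modulo $p\ge2$ satisfies
\[
\Phi(p,r)\ge\Cg\,p^2\log\frac p2+\frac{p^2}8+\frac p4,
\]
and equality holds exactly when $p=2$. For $n\ge3$ one has $\Phi(F_n,F_{n-1})=\Cg F_n^2\log F_n+O(F_n^2)$. Hence
\[
\liminf_{p\to\infty}\frac{m(p)}{p^2\log p}=\lim_{n\to\infty}\frac{m(F_n)}{F_n^2\log F_n}=\Cg .
\]
\end{maintheorem}

\paragraph{Method} The arc lengths follow the subtractive Euclidean algorithm. At the start of a subtraction the arcs have two lengths. Let $t$ be the share of the circle covered by the long arcs, and $x$ their share of the number of arcs. A direct count shows that $2\Phi(p,r)/p^2$ is $\sum t^2$ plus a boundary term, while $\log(p/2)=\sum\log(1+x)$. We bound $t^2$ below by completing a square, chosen so that the part linear in $t$ telescopes. What remains is an inequality in $x$ alone, which holds because a convex function lies above its tangent at $x=1/\tau$. The boundary terms also combine into a square, and this gives the exact lower-order terms.

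\paragraph{Related work} The only earlier proof we know is that of \cite[Sect.~6, Appendices~B.2 and~B.3]{CK}. It uses the symmetry $\Phi(p,r)=\Phi(p,r^{-1})$ to average the Euclidean path with its reversal, and arrives at a residual in two variables that takes both signs. On one region the residual is shown to be positive by means of a quintic, three boundary polynomials, and a four-digit bound for $\Cg$. On the other, a second two-variable inequality links three consecutive steps, and a summation argument then offsets the negative terms. Here the symmetry and the reversal are not needed, and Lemmas~\ref{lem:telescope} and~\ref{lem:convex} replace the rest.

From \cite{CK} we keep the Euclidean path, the telescoping of the logarithms, and the use of Binet's formula. Proposition~\ref{prop:squares} is equivalent to a formula in \cite[Appendix~B.2]{CK}; we prove it by counting arcs instead of summing stage by stage. Lemma~\ref{lem:split} is the classical mechanism behind the three-distance theorem \cite{Sos,vanRavenstein}. Adding a telescoping sum to expose an extremal orbit is a standard device of ergodic optimization, where it is called adding a coboundary; see \cite{Jenkinson}. The new ingredients are the last two identities of Lemma~\ref{lem:telescope} and the inequality of Lemma~\ref{lem:convex}. None of these sources is used in a proof. The further results of \cite{CK}, on typical $p$ and on reciprocity, are not treated here.

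\paragraph{Organization} After the notation of Section~\ref{sec:notation}, Section~\ref{sec:spacings} expresses $\Phi$ through squares, and Section~\ref{sec:golden} deduces Theorem~\ref{thm:main}. Two short computations are carried out in \ref{app:proofs}.

\section{Notation}\label{sec:notation}

We take $1\le r<p$, and $p$ need not be prime. Logarithms are to base $e$, and $F_1=F_2=1$. We use $\tau^2=\tau+1$ freely, also in the forms $1+1/\tau=\tau$ and $1+2/\tau=\sqrt5$. Implied constants are absolute.

\section{Spacings and squares}\label{sec:spacings}

For positive integers $A,B,U,V$, say that stage $U+V$ has \emph{type} $(A,B,U,V)$ if, for one of the two orientations of the circle, its arcs are
\begin{itemize}
\item $V$ arcs of length $A$, running from $ir$ to $(i+U)r$ for $0\le i<V$, and
\item $U$ arcs of length $B$, running from $(i+V)r$ to $ir$ for $0\le i<U$.
\end{itemize}
Then $AV+BU=p$. Reversing the orientation shows that the same stage also has type $(B,A,V,U)$; we call this an \emph{interchange}. Stage $2$ has type $(r,p-r,1,1)$.

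\begin{lemma}[Splitting]\label{lem:split}
Suppose that stage $U+V$ has type $(A,B,U,V)$ with $A>B$. Then the next $V$ cuts divide the $V$ arcs of length $A$, one at a time, into pieces of lengths $A-B$ and $B$, and stage $U+2V$ has type $(A-B,B,U+V,V)$.
\end{lemma}

\begin{proof}
Adding $Vr$ moves a point backward by $B$. So for $0\le i<V$ the point $(i+U+V)r$ lies at distance $B<A$ before $(i+U)r$, strictly inside the $i$th arc of length $A$. The two pieces run from $ir$ to $(i+U+V)r$, with length $A-B$, and from $(k+V)r$ to $kr$, with length $B$, where $k=i+U$. Together with the old arcs of length $B$, these are the arcs of the stated type.
\end{proof}

Starting from stage $2$, apply the lemma repeatedly, interchanging first whenever $A<B$. Each application is a \emph{step}, labeled by the type $(A,B,U,V)$, $A>B$, from which it starts. Throughout, $\gcd(A,B)=\gcd(U,V)=1$, and each step lowers $A+B$. The process therefore ends at a type $(1,1,U_*,V_*)$, where $U_*+V_*=p$. Sums without limits run over the steps; for $p=2$ they are empty.

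\begin{proposition}[Squares]\label{prop:squares}
For every unit $r$ modulo $p\ge2$,
\[
2\Phi(p,r)=\sum(AV)^2+\binom{U_*+1}2+\binom{V_*+1}2 .
\]
\end{proposition}

\begin{proof}
The lengths at each of the $p$ stages add up to $p$, and $g_{1,1}^2=p^2$, so $2\Phi(p,r)=\sum_{h=2}^p\sum_ig_{h,i}^2$. Sort the arcs into families. Each of the two arcs of stage $2$ starts a family. During a step, the pieces of length $B$ join the existing family of that length, and the pieces of length $A-B$ form a new family, even if $A-B=B$.

By Lemma~\ref{lem:split}, a family starts with one arc and gains one at every cut, until it is the longer family at the start of a step. From then on it loses one at every cut. The family used up in the step $(A,B,U,V)$ thus has the successive sizes $1,2,\dots,V,\dots,2,1$. These add up to $V^2$, so the family contributes $A^2V^2$. The two families that reach stage $p$ consist of arcs of length $1$, and their successive sizes are $1,\dots,U_*$ and $1,\dots,V_*$.
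\end{proof}

\section{The golden-ratio bound}\label{sec:golden}

To a step $(A,B,U,V)$ attach the numbers
\[
t=\frac{AV}p,\qquad x=\frac V{U+V},\qquad z=\frac x{1+x},\qquad y=(1+2x)z .
\]
Thus $0<x<1$, and $y$ and $z$ are functions of $x$. With $\delta=(V_*-U_*)/p$, Proposition~\ref{prop:squares} reads
\begin{equation}\label{eq:normalized}
\frac{2\Phi(p,r)}{p^2}=\sum t^2+\frac{\delta^2}4+\frac14+\frac1{2p}.
\end{equation}
The lower bound comes from the next two lemmas, both proved in \ref{app:proofs}.

\begin{lemma}[Telescoping]\label{lem:telescope}
For every unit $r$ modulo $p\ge2$,
\[
\sum\log(1+x)=\log\frac p2,\qquad 2\sum(x-ty)=\delta^2,\qquad \sum(5z^2-y^2)=\delta^2 .
\]
\end{lemma}

As an illustration, $(p,r)=(12,5)$ has the four steps
\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
$(A,B,U,V)$ & $t$ & $x$ & $z$ & $y$\\
\midrule
$(7,5,1,1)$ & $7/12$ & $1/2$ & $1/3$ & $2/3$\\
$(5,2,1,2)$ & $10/12$ & $2/3$ & $2/5$ & $14/15$\\
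$(3,2,3,2)$ & $6/12$ & $2/5$ & $2/7$ & $18/35$\\
$(2,1,2,5)$ & $10/12$ & $5/7$ & $5/12$ & $85/84$\\
\bottomrule
\end{tabular}
\end{center}
and ends with $(U_*,V_*)=(7,5)$. Here $2\Phi(12,5)=7^2+10^2+6^2+10^2+28+15=328$, and both $2\sum(x-ty)$ and $\sum(5z^2-y^2)$ equal $1/36$.

Now put
\[
c=\frac{\tau^3}5,\qquad \varepsilon=\frac{\tau^5}{20\sqrt5}\Bigl(\frac1{\log\tau}-2\Bigr).
\]
Since $\tau^2=2.61\ldots<e$, we have $\varepsilon>0$.

\begin{lemma}[Convexity]\label{lem:convex}
For every real $x>0$, with $z=x/(1+x)$ and $y=(1+2x)z$,
\[
R(x):=2cx-5c^2z^2-\varepsilon(5z^2-y^2)-2\Cg\log(1+x)\ge0 .
\]
\end{lemma}

\begin{theorem}\label{thm:golden}
Every unit $r$ modulo $p\ge2$ satisfies
\[
\Phi(p,r)\ge\Cg\,p^2\log\frac p2+\frac{p^2}8+\frac p4,
\]
and equality holds exactly when $p=2$. For $n\ge3$ one has $\Phi(F_n,F_{n-1})=\Cg F_n^2\log F_n+O(F_n^2)$. Hence $m(p)/(p^2\log p)$ has lower limit $\Cg$ and tends to $\Cg$ along the Fibonacci numbers.
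\end{theorem}

\begin{proof}
Expanding the square and inserting the definition of $R$ shows that, at every step,
\[
t^2=(t-cy)^2+R(x)+2\Cg\log(1+x)-2c(x-ty)+(c^2+\varepsilon)(5z^2-y^2).
\]
Sum over the steps with Lemma~\ref{lem:telescope} and substitute in \eqref{eq:normalized}. The coefficient of $\delta^2$ becomes $\frac14-c+c^2+\varepsilon$, so
\begin{equation}\label{eq:identity}
\begin{split}
\frac{2\Phi(p,r)}{p^2}={}&2\Cg\log\frac p2+\frac14+\frac1{2p}\\
&+\sum\bigl((t-cy)^2+R(x)\bigr)+\Bigl(\bigl(c-\tfrac12\bigr)^2+\varepsilon\Bigr)\delta^2 .
\end{split}
\end{equation}
By Lemma~\ref{lem:convex} every term in the second line is nonnegative, which proves the inequality. For $p=2$ that line vanishes. For $p>2$ the coprime numbers $U_*$ and $V_*$ are distinct, so $\delta\ne0$ and the inequality is strict.

For $(p,r)=(F_n,F_{n-1})$, induction on $j$ shows that the steps are
\[
(F_{n-j},\,F_{n-j-1},\,F_j,\,F_{j+1}),\qquad 1\le j\le n-3 .
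\]
By Binet's formula $\sqrt5\,F_k=\tau^k\bigl(1-(-1)^k\tau^{-2k}\bigr)$, the $j$th step has
\[
t=\frac{F_{n-j}F_{j+1}}{F_n}=\frac\tau{\sqrt5}+O\bigl(\tau^{-2j}+\tau^{-2(n-j)}\bigr).
\]
The errors have a bounded sum, so $\sum t^2=n\tau^2/5+O(1)=2\Cg\log F_n+O(1)$, and \eqref{eq:normalized} gives the estimate for $\Phi(F_n,F_{n-1})$.

Finally, the inequality gives $m(p)\ge\Cg p^2\log p-O(p^2)$ for all $p$, while $m(F_n)\le\Phi(F_n,F_{n-1})$. Both limits follow.
\end{proof}

\begin{remark}[The choice of constants]
Far from the ends of a Fibonacci path, $(t,x,y)$ is close to $(\tau/\sqrt5,\,1/\tau,\,\sqrt5/\tau^2)$, and a sharp bound can lose nothing at this point. The vanishing of $t-cy$ there forces $c=\tau^3/5$. Then $R(1/\tau)=0$ for any $\varepsilon$, and the condition $R'(1/\tau)=0$ determines $\varepsilon$.
\end{remark}

\appendix

\section{Proofs for Section~\ref{sec:golden}}\label{app:proofs}

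\subsection{Proof of Lemma~\ref{lem:telescope}}

A step multiplies $U+V$ by $1+x$, and $U+V$ runs from $2$ to $p$. This gives the first identity. For the other two, attach to each type the numbers
\[
d=\frac{V-U}{U+V},\qquad w=\frac{AV-BU}p=1-\frac{2BU}p .
\]
An interchange reverses the signs of both, so it preserves $dw$ and $d^2$. At stage $2$ we have $d=0$, and at the end $d=w=\delta$. The increments of $dw$ over the steps therefore add up to $\delta^2$, and so do those of $d^2$.

Before a step, $d=2x-1$ and $w=2t-1$. After it, the type $(A-B,B,U+V,V)$ has
\[
\tilde d=-\frac U{U+2V}=-\frac{1-x}{1+x},\qquad \tilde w=1-\frac{2B(U+V)}p=1-\frac{2(1-t)}{1-x}.
\]
Since $y=2x-1+1/(1+x)$, the increments are
\begin{align*}
\tilde d\tilde w-dw&=1-\frac{2t}{1+x}-(2x-1)(2t-1)=2(x-ty),\\
\tilde d^{\,2}-d^2&=\frac{(1-x)^2-(2x^2+x-1)^2}{(1+x)^2}=4z^2(1-x-x^2)=5z^2-y^2 .
\end{align*}
These are the summands of the second and third identities. \qed

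\subsection{Proof of Lemma~\ref{lem:convex}}

\emph{A double zero.} At $x=1/\tau$ we have $1+x=\tau$, $1+2x=\sqrt5$, and $z=dz/dx=\tau^{-2}$. So $5z^2-y^2=z^2\bigl(5-(1+2x)^2\bigr)$ vanishes there, with derivative $-4\sqrt5/\tau^4$. Hence
\begin{align*}
R(1/\tau)&=\frac{2\tau^2}5-\frac{\tau^2}5-\frac{\tau^2}5=0,\\
R'(1/\tau)&=\frac{2\tau^3}5-\frac{2\tau^2}5+\frac{4\sqrt5\,\varepsilon}{\tau^4}-\frac\tau{5\log\tau}=0,
\end{align*}
the latter by $\tau^3-\tau^2=\tau$ and the definition of $\varepsilon$.

\emph{Convexity.} For $x\ge0$ let $G(x)=(1+x)^2R(x)$, that is,
\[
G(x)=2cx(1+x)^2-5c^2x^2+4\varepsilon x^2(x^2+x-1)-2\Cg(1+x)^2\log(1+x).
\]
From $\log\tau\ge1-1/\tau=\tau^{-2}$ we get $\Cg\le\tau^4/10<c$. As $\varepsilon>0$,
\[
G'''(x)=12c+24\varepsilon(4x+1)-\frac{4\Cg}{1+x}>0\qquad(x\ge0).
\]
Thus $G'$ is convex. Since $G(0)=0$, the function $G(x)/x=\int_0^1G'(sx)\,ds$ is convex on $x>0$ as well. It vanishes at $1/\tau$ together with its derivative, so it is nonnegative, and therefore so is $R$. \qed

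\end{document}
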